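# A short proof of global well-posedness and finite-dimensional dynamics for the hyper-diffusive planetary geostrophic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Titi and Ziane showed that a three-dimensional planetary geostrophic model with linear drag and horizontal hyper-diffusion has unique global weak and strong solutions and a finite-dimensional global attractor. We give a short proof under the same hypotheses. An antisymmetric form of the advection term gives uniqueness, and one logarithmic inequality gives the rest. We also show that one function space in the original statement has to be corrected.

## 1. The model and the theorem

Let $\Omega=M\times I$, where $I=(-h,0)$ and $M\subset\mathbb R^2$ is a bounded smooth domain or the unit square. The operators $\nabla$ and $\Delta$ are horizontal, and $n$ is the outer normal to $\partial M$. Fix positive constants $\epsilon,\lambda,\mu,\alpha,K_h,K_v$. Put $f=f_0+\beta y$, $\kappa=f/\epsilon$, and

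$$
H=\begin{pmatrix}1&-\kappa\\ \kappa&1\end{pmatrix},\qquad
L=\nabla\cdot H^{\mathsf T}\nabla=\Delta-\tfrac\beta\epsilon\partial_x,\qquad
q(T)=\lambda H\nabla LT-K_h\nabla T+\mu\nabla T_{zz}.
$$

The model of [1], a variant of that of Samelson and Vallis [2], is

$$
\begin{gathered}
\nabla p+\epsilon Hv=0,\qquad p_z+T=0,\qquad \nabla\cdot v+w_z=0,\\
T_t+v\cdot\nabla T+wT_z+\nabla\cdot q(T)-K_vT_{zz}=Q.
\end{gathered}\tag{1}
$$

The source $Q(x,y,z)$ and the surface profile $T^*(x,y)$ are given. The boundary conditions are:

- $w=0$ and $-K_vT_z=\alpha(T-T^*)$ at $z=0$;
- $w=0$ and $T_z=0$ at $z=-h$;
- $v\cdot n=0$ and $q(T)\cdot n=0$ on $\partial M\times I$.

The vertical mean of $v$ vanishes, as one sees by multiplying the averaged momentum equation by it. So the velocity is determined by $T$:

$$
v=\Psi_z,\quad w=-\nabla\cdot\Psi,\qquad\text{where}\quad
\Psi_{zz}=\frac{\epsilon}{\epsilon^2+f^2}H^{\mathsf T}\nabla T,\quad \Psi|_{z=-h,0}=0.\tag{2}
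$$

The condition $v\cdot n=0$ becomes the oblique condition $H^{\mathsf T}\nabla T\cdot n=0$.

### Weak formulation

Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2=L^2(\Omega)$. Set

$$
W=\{\phi\in H^2(M):H^{\mathsf T}\nabla\phi\cdot n=0\},\qquad V=L^2(I;W)\cap H^1(I;H^1(M)).
$$

With $\ell(u,\psi)=(u_z,\psi_z)+\frac{\alpha}{K_v}\int_{z=0}u\cdot\psi$, define $A:V\to V'$ by

$$
\langle Au,\psi\rangle=\lambda(Lu,L\psi)+K_h(\nabla u,\nabla\psi)+K_v\ell(u,\psi)+\mu\,\ell(\nabla u,\nabla\psi).
$$

This is the operator $\nabla\cdot q-K_v\partial_z^2$ with the homogeneous boundary conditions. Put $\|u\|^2=\langle Au,u\rangle$, let $\|\cdot\|_*$ be the dual norm, and let $D(A)=\{u\in V:Au\in L^2\}$.

With $(v,w)$ obtained from $T$ by (2), define

$$
B(T,\theta)=v\cdot\nabla\theta+w\theta_z,\qquad b(T,\theta,\psi)=\int_\Omega B(T,\theta)\psi,
$$

$$
\langle F,\psi\rangle=(Q,\psi)+\alpha\int_{z=0}\Big(T^*\psi+\frac{\mu}{K_v}\nabla T^*\cdot\nabla\psi\Big).
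$$

The problem is then

$$
T_t+AT+B(T,T)=F,\qquad T(0)=T_0.\tag{3}
$$

A *weak solution* on $[0,\tau]$ is a function $T\in L^2(0,\tau;V)$, weakly continuous into $L^2$, that satisfies (3) after testing with any $\psi\in V$ and integrating in time. No energy inequality is assumed.

For $u=T-T^*$, which is $\widetilde T$ in [1], equation (3) reads

$$
u_t+Au+B(T,T)=Q^*,\qquad Q^*:=F-AT^*.
$$

If $T^*\in W\cap H^4(M)$ and $q(T^*)\cdot n=0$, Green's formula gives $Q^*=Q-\nabla\cdot q(T^*)\in L^2$. The two boundary conditions on $T^*$ are the standing compatibility assumptions of [1].

Constants $C$ depend only on $\Omega$ and the coefficients.

**Theorem.** *Let $Q\in L^2$ and $T^*\in W$, and put $G=|Q|+\|T^*\|_{H^1(M)}$.*

**(i)** *For every $T_0\in L^2$ and $\tau>0$ there is a unique weak solution on $[0,\tau]$. It satisfies $T_t\in L^p(0,\tau;V')$ for all $p<2$, and*

$$
|T(t)|^2+\int_0^t\|T\|^2\le |T_0|^2+CG^2t .
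$$

*The map $T_0\mapsto T$ is Lipschitz from bounded sets of $L^2$ into $C([0,\tau];L^2)\cap L^2(0,\tau;V)$.*

*Assume also that $T^*\in H^4(M)$ and $q(T^*)\cdot n=0$.*

**(ii)** *If $T_0\in V$, the solution is strong: $u\in C([0,\tau];V)\cap L^2(0,\tau;D(A))$ for every $\tau$. With $N=2+\|T_0\|+|Q|+\|T^*\|_{H^4}$ and $E=1+|T_0|^2+G^2$,*

$$
\|u(t)\|^2+\frac1{1+t}\int_0^t|Au|^2\le N^{\exp(CE)}\qquad(t\ge0).
$$

**(iii)** *The solution semigroup $S(t)$ on $L^2$ has a global attractor. It is bounded in $V$ and has finite fractal and Hausdorff dimensions.*

### What was known

These are Theorems 3, 5 and 6 and Corollary 4 of Cao, Titi and Ziane [1]; all references are to the arXiv version. The bounds in (i) and (ii) take the place of their constants $K_2$ and $K_s$. I know of no other proof for this model. Cao and Titi treated the related viscous and Salmon models in [3, 4].

One correction is needed. In [1], $D(A)$ is identified with a space $V_4$ whose norm contains $\|\Delta u\|_{H^2(\Omega)}$, and strong solutions are defined using $V_4$. The Appendix shows that, unless $f\equiv0$, this identification is false, and so is the literal assertion $u\in L^2(0,\tau;V_4)$. The estimate stated in [1, Theorem 5] is the one for $\int|Au|^2$, as in (ii). No smaller space can replace $D(A)$.

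### What is new

The proof is new, as is the correction.

| | Proof in [1] | Proof here |
|---|---|---|
| Uniqueness | Low/high mode splitting and six nonlinear estimates | One estimate, read off from identity (9) |
| Strong solutions | An evolution estimate for $T_z$, then one in $V$ using fourth-order elliptic regularity | The single inequality (14), with no fourth-order elliptic theory |
| Weak existence | Galerkin scheme and Aubin compactness | Strong solutions form a Cauchy sequence |
| Dimension | Linearization, differentiability, eigenvalue growth and the trace formula | The logarithmic estimate again, and a covering |

The trace formula also gives a dimension bound in terms of the data. That bound is not part of [1, Theorem 6], and we do not pursue it.

The tools are classical. The logarithmic inequality and its use in Gronwall's lemma are due to Brezis and Gallouët [5]. The covering argument goes back to Ladyzhenskaya [6]; see also [7]. Identity (9) is akin to the skew-flux form of advection [8]. The integrations by parts behind it, the use of spectral projections, and a formal version of the vertical estimate in Lemma 1 appear in [1]. No result of [1] is used.

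## 2. Two lemmas

**Lemma 1.** *The norm $\|\cdot\|$ is equivalent to the natural norm of $V$. If $u\in D(A)$, then $u_z\in V$ and $\|u_z\|\le C|Au|$.*

*Proof.* Friedrichs' inequality [9, §I.3] states that, on a smooth domain or a convex polygon, every $X\in H^1(M)^2$ with $X\cdot n=0$ satisfies

$$
\|X\|_{H^1}\le C(\|X\|_{L^2}+\|\operatorname{div}X\|_{L^2}+\|\operatorname{curl}X\|_{L^2}).
$$

For $X=H^{\mathsf T}\nabla\phi$ we have $\operatorname{div}X=L\phi$ and $\operatorname{curl}X=-\kappa\Delta\phi-\frac\beta\epsilon\phi_y$. Hence

$$
\|\phi\|_{H^2}\le C(\|L\phi\|_{L^2}+\|\phi\|_{H^1}),\qquad\phi\in W.\tag{4}
$$

Together with the trace inequality and Poincaré's inequality $|u|^2\le C\ell(u,u)$, this proves the first claim.

Let $(e_k)$ be the orthonormal basis of $L^2(I)$ given by

$$
-e_k''=\sigma_ke_k,\qquad e_k'(-h)=0,\qquad K_ve_k'(0)+\alpha e_k(0)=0,
$$

where $0<\sigma_k\uparrow\infty$. Expand $u=\sum u_ke_k$ and $Au=\sum g_ke_k$; then $u_k\in W$. Testing with $\phi e_k$, for $\phi\in W$, gives

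$$
\lambda(Lu_k,L\phi)_M+(K_h+\mu\sigma_k)(\nabla u_k,\nabla\phi)_M+K_v\sigma_k(u_k,\phi)_M=(g_k,\phi)_M.\tag{5}
$$

Take $\phi=\sigma_ku_k$ and use Young's inequality and (4):

$$
\sigma_k\|u_k\|_{H^2}^2+\sigma_k^2\|u_k\|_{H^1}^2\le C\|g_k\|_{L^2}^2.\tag{6}
$$

Sum over $k$. The first sum controls $u_z$ in $L^2(I;W)$, and the second controls $u_{zz}$ in $L^2(I;H^1(M))$. ∎

In particular, $V$ embeds compactly in $L^2$. So $A$ has an orthonormal eigenbasis, with least eigenvalue $\nu>0$. The projections $P_m$ onto the first $m$ eigenfunctions are contractions on $V$, $L^2$ and $V'$, and converge strongly to the identity in each.

Write $[\theta]_s=|\theta|^{1-s}\|\theta\|^s$. The next lemma contains every nonlinear estimate we need.

**Lemma 2.** *Let $T,\theta,\psi\in V$.*

**(a)** *For $0<s<\frac12$, we have $|b(T,\theta,\psi)|\le C_s\|T\|\,\|\theta\|\,[\psi]_s$.*

**(b)** *We have $b(T,\theta,\psi)=-b(T,\psi,\theta)$ and*

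$$
|b(T,\theta,\psi)|\le C[T]_{3/4}\big(\|\theta\|\,[\psi]_{1/4}+[\theta]_{1/4}\|\psi\|\big).
$$

**(c)** *If $\theta_z\in V$, then for every $R\ge e$,*

$$
|B(T,\theta)|^2\le C\|T\|^2\big(\|\theta\|^2\log R+R^{-1}\|\theta_z\|^2\big).
$$

*Proof.* Let $|\cdot|_p$ be the norm of $L^2(I;L^p(M))$. Apply the two-dimensional Sobolev and Gagliardo–Nirenberg inequalities on each horizontal slice, then Hölder's inequality in $z$. For $2<p<\infty$ this gives

$$
|\theta|_p\le C_p[\theta]_{\frac12-\frac1p},\qquad
|\nabla\theta|_4\le C[\theta]_{3/4},\qquad
|\nabla\theta|_p+|\theta_z|_p\le C_p\|\theta\|.\tag{7}
$$

By (2), $\Psi$ and $v$ are vertical integrals of $\nabla T$ against kernels that are bounded together with their horizontal derivatives. Therefore

$$
\sup_z\|(\Psi,v)\|_{L^4(M)}\le C[T]_{3/4},\qquad
\sup_z\|(v,w)\|_{L^2(M)}\le C\|T\|.\tag{8}
$$

(a) Use Hölder's inequality on $M$ with exponents $2$, $1/s$, $p$, where $1/p=1/2-s$. Then apply Cauchy–Schwarz in $z$, (7) and (8).

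(b) We have $\Psi\cdot n=0$ on the side wall and $\Psi=0$ at the top and bottom. Integrate by parts horizontally, then vertically:

$$
\int_\Omega w\theta_z\psi=\int_\Omega\psi\,\Psi\cdot\nabla\theta_z+\int_\Omega\theta_z\,\Psi\cdot\nabla\psi
=\int_\Omega\psi\,\Psi\cdot\nabla\theta_z-\int_\Omega\theta\,(\Psi\cdot\nabla\psi)_z.
$$

The first step is valid because $\Psi,\theta_z,\psi\in H^1(M)$ for a.e. $z$. The second is valid because $\theta,\Psi\in H^1(I;L^4(M))$ and $\nabla\psi\in H^1(I;L^2(M))$. Adding $\int_\Omega\psi\,\Psi_z\cdot\nabla\theta$, we obtain

$$
b(T,\theta,\psi)=\int_\Omega\psi\,(\Psi\cdot\nabla\theta)_z-\int_\Omega\theta\,(\Psi\cdot\nabla\psi)_z.\tag{9}
$$

This is antisymmetric in $\theta$ and $\psi$. By (7) and (8), the first integral is bounded by

$$
C[T]_{3/4}\,(|\nabla\theta|+|\nabla\theta_z|)\,|\psi|_4\le C[T]_{3/4}\|\theta\|\,[\psi]_{1/4}.
$$

The second is bounded in the same way.

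(c) By (7) and (8), $|v\cdot\nabla\theta|\le C\|T\|\,\|\theta\|$ and $|w\theta_z|\le C\|T\|\,|\theta_z|_\infty$. It remains to apply the Brezis–Gallouët inequality

$$
\|\phi\|_{L^\infty(M)}^2\le C\big(\|\phi\|_{H^1}^2\log R+R^{-1}\|\phi\|_{H^2}^2\big)
$$

to $\phi=\theta_z(\cdot,z)$ and integrate in $z$. To prove this inequality, extend $\phi$ to $\mathbb R^2$, split $\int|\hat\phi|$ at $|\xi|=R$, and use Cauchy–Schwarz on each part. ∎

## 3. Proof of the theorem

### Step 1. Energy and uniqueness

Let $T_1,T_2$ be weak solutions of (3) with arbitrary forces $F_1,F_2\in V'$, and put $\chi=T_1-T_2$. By weak continuity, these functions are bounded in $L^2$ on $[0,\tau]$. The function $P_m\chi$ is absolutely continuous, and

$$
\tfrac12\tfrac d{dt}|P_m\chi|^2+\|P_m\chi\|^2=\langle F_1-F_2,P_m\chi\rangle-b(T_1,T_1,P_m\chi)+b(T_2,T_2,P_m\chi).
$$

The powers of $V$-norms in Lemma 2(b) add up to $2$. So the last two terms are dominated, uniformly in $m$, by a multiple of the integrable function $\|T_1\|^2+\|T_2\|^2$.

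Integrate in time and let $m\to\infty$. By dominated convergence, $|\chi|^2$ is absolutely continuous. Since $b(T_1,\chi,\chi)=0$, the limit is

$$
\tfrac12\tfrac d{dt}|\chi|^2+\|\chi\|^2=\langle F_1-F_2,\chi\rangle-b(\chi,T_2,\chi).\tag{10}
$$

Taking $T_2=0$ and $F_2=0$ shows that every weak solution satisfies

$$
\tfrac d{dt}|T|^2+\|T\|^2\le\|F\|_*^2,\qquad\text{hence}\qquad
|T(t)|^2\le e^{-\nu t}|T_0|^2+\nu^{-1}\|F\|_*^2.\tag{11}
$$

For the force in the theorem, $\|F\|_*\le CG$.

In general, Lemma 2(b) gives

$$
|b(\chi,T_2,\chi)|\le C\|T_2\|\,|\chi|\,\|\chi\|+C[T_2]_{1/4}|\chi|^{1/4}\|\chi\|^{7/4}.
$$

By (10) and Young's inequality,

$$
\tfrac d{dt}|\chi|^2+\|\chi\|^2\le2\|F_1-F_2\|_*^2+C(1+|T_2|^6)\|T_2\|^2|\chi|^2.\tag{12}
$$

The time integral of the coefficient of $|\chi|^2$ is controlled by (11). Gronwall's lemma gives uniqueness. It also shows that the solution, in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;V)$, is a Lipschitz function of $(T_0,F)$ on bounded sets of $L^2\times V'$.

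### Step 2. Local strong solutions

Assume the hypotheses of (ii). For $u(0)\in V$ and $g\in L^2(0,\tau;L^2)$, eigenfunction expansion solves $u_t+Au=g$ in $C([0,\tau];V)\cap L^2(0,\tau;D(A))$. The function $\|u\|^2$ is absolutely continuous, and

$$
\tfrac d{dt}\|u\|^2+|Au|^2\le|g|^2.\tag{13}
$$

For $\tau\le1/e$, let $\mathcal X$ be the Banach space of $\theta\in C([0,\tau];V)$ with $\theta_z\in L^2(0,\tau;V)$. Lemma 2(c) with $R=1/\tau$ gives

$$
\int_0^\tau|B(T,\theta)|^2\le C\tau\log(1/\tau)\,\|T\|_{\mathcal X}^2\|\theta\|_{\mathcal X}^2.
$$

For $T\in\mathcal X$ put $\Phi(T)=T^*+u$, where

$$
u_t+Au=Q^*-B(T,T),\qquad u(0)=T_0-T^*.
$$

Note that $T^*_z=0$. By (13) and Lemma 1, $\Phi$ is the sum of a fixed element of $\mathcal X$, of norm at most $r=C(1+\|T_0\|+\|T^*\|+|Q^*|)$, and a quadratic map whose bilinear norm tends to $0$ with $\tau$.

So $\Phi$ is a contraction of the ball of radius $2r$ for some $\tau=\tau(r)>0$. Its fixed point is a strong solution, which can be continued as long as $\|u\|$ stays bounded.

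### Step 3. The global bound

Put $Y=e+|Q^*|^2+\|T^*\|^2+\|u\|^2$. Then $\|T\|^2\le2Y$ and $\|T_z\|=\|u_z\|\le C|Au|$. By (13) and Lemma 2(c), for some $C_1\ge1$,

$$
Y'+|Au|^2\le2|Q^*|^2+C_1\|T\|^2\big(Y\log R+R^{-1}|Au|^2\big).
$$

At each time choose $R=4C_1Y$. Then

$$
Y'+\tfrac12|Au|^2\le C(1+\|T\|^2)\,Y\log Y.\tag{14}
$$

Thus $(\log\log Y)'\le C(1+\|T\|^2)$. By (11), the integral of $\|T\|^2$ over any interval of length at most $1$ is at most $CE$. Hence

$$
Y(t)\le Y(t_0)^{\exp(CE)}\qquad\text{for }0\le t-t_0\le1,
$$

and the solution is global.

For $t\le1$, take $t_0=0$. For $t>1$, choose $t_0\in[t-1,t]$ with $\|T(t_0)\|^2\le CE$. In both cases $Y(t_0)\le CN^2$, so $Y(t)\le N^{\exp(CE)}$ with a larger $C$. Integrating (14) now bounds $\int_0^t|Au|^2$. This proves (ii).

### Step 4. Weak solutions

Let $T_0\in L^2$ and $F\in V'$. Apply (ii) with surface profile $0$, source $P_mF\in L^2$ and initial value $P_mT_0$. By Step 1, the resulting solutions form a Cauchy sequence in $C([0,\tau];L^2)\cap L^2(0,\tau;V)$. Since $b$ is bounded on $V^3$, the limit $T$ is a weak solution of (3).

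Antisymmetry and Lemma 2(a) give $\|B(T,T)\|_*\le C_s|T|^{1-s}\|T\|^{1+s}$. Hence $T_t\in L^{2/(1+s)}(0,\tau;V')$ for all small $s>0$. Together with Step 1, this proves (i).

### Step 5. The attractor

In this step $K$ denotes constants that may also depend on $Q$ and $T^*$.

Let $T_0$ range over a bounded subset of $L^2$. By (11), there is a time $t_1$, depending only on that set, such that $\int_{t_1}^{t_1+1}\|T\|^2\le K$. Restart the solution at a time in this interval at which $\|T\|^2\le K$. Uniqueness and (ii) give $\|T(t)\|\le K$ for all $t\ge t_1+1$.

So a closed ball of $V$, which is compact in $L^2$, absorbs all bounded sets. A semigroup of continuous maps with a compact absorbing set has a global attractor $\mathcal A$ inside that set [10, Theorem I.1.1]. That is, $\mathcal A$ is compact, attracts bounded sets, and satisfies $S(t)\mathcal A=\mathcal A$.

Let $T_1,T_2$ be solutions starting in $\mathcal A$. Their difference satisfies

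$$
\chi_t+A\chi=-B(T_1,\chi)-B(\chi,T_2).
$$

By (13) and Lemmas 1 and 2(c),

$$
\tfrac d{dt}\|\chi\|^2+|A\chi|^2\le K\big(\log R+\|\partial_zT_2\|^2\big)\|\chi\|^2+KR^{-1}|A\chi|^2.
$$

Fix $R$ so large that the last term is absorbed. By (ii) and Lemma 1, $\int_0^1\|\partial_zT_2\|^2\le K$. Gronwall's lemma therefore gives $\|\chi(1)\|^2\le K\|\chi(t)\|^2$ for $0\le t\le1$. Integrating in $t$ and using Step 1, we find a constant $K_0$ such that

$$
\|S(1)\theta_1-S(1)\theta_2\|\le K_0|\theta_1-\theta_2|,\qquad\theta_1,\theta_2\in\mathcal A.\tag{15}
$$

Cover the ball $\{\|\theta\|\le K_0\}$ by finitely many sets, say $J$, of $L^2$-diameter at most $\frac12$. By (15) and scaling, $S(1)$ maps any subset of $\mathcal A$ of diameter at most $\delta$ onto a union of $J$ subsets of $\mathcal A$ of diameter at most $\delta/2$.

Since $\mathcal A=S(1)^j\mathcal A$, it is covered by $J^j$ sets of diameter at most $2^{-j}\operatorname{diam}\mathcal A$. Hence

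$$
\dim_H\mathcal A\le\dim_F\mathcal A\le\log_2J.
$$

This proves (iii) and the theorem. ∎

## Appendix. The spaces $V_2$ and $V_4$ of [1]

This appendix only compares definitions. It is not used in the proof above.

Let $\mathcal V$ consist of the functions in $C^\infty(\overline\Omega)$ that satisfy the homogeneous boundary conditions. These include the oblique condition, which is omitted from the displayed definition in [1] but is imposed and used there. The spaces $V_2$ and $V_4$ of [1] are the closures of $\mathcal V$ in the norm of $V$ and in the norm $\|u\|_{H^2(\Omega)}+\|\Delta u\|_{H^2(\Omega)}$, respectively.

**Proposition.**

1. *$V_2=V$.*
2. *If $f\equiv0$, then $D(A)$ embeds continuously in $V_4$.*
3. *If $f\not\equiv0$, there is $u\in D(A)$ with $\Delta u_{zz}\notin L^2$.*

Every $u\in D(A)$ is a stationary solution for the admissible data

$$
T^*=0,\qquad T_0=u,\qquad Q=Au+B(u,u)\in L^2.
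$$

So $D(A)$ is optimal in (ii), and part 3 gives a counterexample to the statement with $V_4$.

*Proof.* Let $d$ be the distance to $\partial M$, and let $\zeta$ be a smooth cutoff equal to $1$ near $0$. Let $g$ be smooth on $\partial M$, zero near any corners, and extended constantly along normals. Adding the corrector $d^j\zeta(d/\delta)g$ to a function changes its $j$-th normal derivative by a fixed nonzero multiple of $g$ and preserves the lower ones. The corrector has $H^j$-norm $O(\delta^{1/2})$.

Smooth functions vanishing near the corners are dense in $H^1(M)$. The case $j=1$ therefore shows that $W$ is dense in $H^1(M)$.

**1.** Finite sums of products $\phi e_k$ with $\phi\in W$ are dense in $V$, so it suffices to approximate one such product.

Approximate $\phi$ in $H^2$ by smooth functions. Their oblique derivatives tend to $0$ in $H^{1/2}(\partial M)$, so they can be removed by smooth trace liftings that tend to $0$ in $H^2$. A corrector with $j=3$ then enforces $q(\phi e_k)\cdot n=0$.

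On the square, this argument applies when $\phi$ is constant near each corner. To see that such $\phi$ are dense in $W$, take polar coordinates $(r,\omega)$ at a corner $c$. Each component of $H^{\mathsf T}\nabla\phi$ vanishes on one adjacent side. Hardy's inequality gives $r^{-1}\nabla\phi\in L^2$, and then $r^{-2}(\phi-\phi(c))\in L^2$.

The function $\rho=r\exp(\frac\kappa4\sin4\omega)$ satisfies the oblique condition $\rho_\omega=\kappa r\rho_r$ on both sides. Hence $\phi-\zeta(\rho/\delta)(\phi-\phi(c))$ lies in $W$, is constant near $c$, and tends to $\phi$ in $H^2$.

**2.** Let $\phi_j$ be the Neumann eigenfunctions of $-\Delta$ on $M$, with eigenvalues $\nu_j$. The products $\phi_je_k\in\mathcal V$ form an eigenbasis of $A$, with eigenvalues comparable to $(1+\nu_j)(\nu_j+\sigma_k)$. So the eigenfunction expansion of any $u\in D(A)$ converges in $V_4$, with norm at most $C|Au|$.

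**3.** Suppose not. The closed graph theorem then gives $|\Delta u_{zz}|\le C|Au|$ on $D(A)$.

Choose a smooth $\vartheta$ with $\partial_n\vartheta=0$ on $\partial M$ that is nonconstant on a boundary arc where $f\ne0$. Then $\vartheta\notin W$. Put $g_0=K_v\vartheta-\mu\Delta\vartheta$. By (6),

$$
A^{-1}(g_0e_k)=\sigma_k^{-1}\vartheta_ke_k,
$$

with $\vartheta_k\in W$ bounded in $H^1(M)$. Our assumption bounds $\Delta\vartheta_k$ in $L^2(M)$. By (4), a subsequence converges weakly in $H^2$ to some $\vartheta_\infty\in W$.

Passing to the limit in (5) gives

$$
\mu(\nabla\vartheta_\infty,\nabla\phi)_M+K_v(\vartheta_\infty,\phi)_M=(g_0,\phi)_M,\qquad\phi\in W.
$$

The function $\vartheta$ satisfies the same identity, and $W$ is dense in $H^1(M)$. Hence $\vartheta=\vartheta_\infty\in W$, a contradiction. ∎
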